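# Convex sets of least area with prescribed perimeter and diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We minimize the area among planar convex sets with given perimeter $P$ and diameter $D$ in the range $3D\le P\le\pi D$, where Kubota's lower bound is not sharp. More generally, the set may be confined to a strip of any width $w\ge\sqrt3D/2$. We prove that the optimal sets are inscribed in a Reuleaux triangle and we describe their sides. Without the strip, the optimum is the best of at most three explicit polygons. This gives the missing arc of the Blaschke–Santaló diagram of area, perimeter and diameter, and a two-dimensional part of the lower boundary of the diagram which also includes the minimal width.

## 1. Introduction

Many classical inequalities relate the area $|K|$, the perimeter $P(K)$, the diameter $D(K)$ and the minimal width $W(K)$ of a planar convex body. Upper bounds for the area usually follow from symmetrization. Lower bounds are more delicate, since the optimal sets tend to be polygons whose number of sides changes with the data.

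Let $D(K)=1$, so that $2<P\le\pi$. Kubota [Ku] proved that
$$8\varphi|K|\le P(P-2\cos\varphi),\qquad\text{where }P\sin\varphi=2\varphi,\quad 0<\varphi\le\pi/2,\tag{1.1}$$
with equality for symmetric lenses, and that
$$4|K|\ge(P-2)\sqrt{4P-P^2}\qquad\text{if }P\le3,\tag{1.2}$$
with equality for isosceles triangles with two sides of length $1$. For $P\ge3$ he obtained $4|K|\ge\sqrt3(P-2)$, which is sharp only at $P=3$. At $P=\pi$ the Blaschke–Lebesgue theorem gives the least area $A_0=(\pi-\sqrt3)/2$.

Because of the range $3<P<\pi$, the recent accounts [GM, §3] and [Ft] list this diagram among the unsolved ones of Santaló [Sa]. The diagram of all four quantities was studied by Ting and Keller [TK]; their description is reported in [GM] as almost complete.

Two older papers are very close to our subject. Sholander [Sh] studied several minimum problems of this kind, and the note of Hemmi [He] is devoted precisely to the range $3<P<\pi$. We could consult only the opening of [He], and not the texts of [Sh] and [TK]. We claim no priority for considering polygons inscribed in a Reuleaux triangle, and we cannot exclude that Theorem 1.2 below is anticipated, wholly or in part, in [He]. Theorem 1.1 concerns a more general problem. No result of these three papers is used here.

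For $\sqrt3/2\le w\le1$ we consider the problem
$$\min\{|K|:\ K\text{ convex},\ D(K)=1,\ P(K)=p,\ W(K)\le w\}.\tag{1.3}$$
Kubota's problem is the case $w=1$. Throughout,
$$L=\pi/6,\qquad \xi=\arccos w\in[0,L].$$
For $p\le3$ the triangles in (1.2) solve (1.3). The largest possible perimeter is $\pi-2(\xi-\sin\xi)$, see [Ku]. We therefore assume
$$3\le p\le\pi-2(\xi-\sin\xi).$$

Let $R$ be a Reuleaux triangle of width $1$. We say that $K$ is *inscribed* in $R$ if it is the convex hull of a closed subset of $\partial R$ containing the three corners. Over each arc of $R$, the half central angles of the sides of $K$ form a *chain*, that is, a finite or countable unordered family of positive numbers with sum at most $L$. Every triple of chains arises in this way.

We need two special families of chains, in which zero entries are omitted.

- For $0<x\le L$, the chain $C(x)$ consists of $\lfloor L/x\rfloor$ copies of $x$ and the remainder which brings the sum to $L$. The chain $C(0)$ is empty and represents the arc itself. We write $\ell(x)$ for the length of the curve represented by $C(x)$.
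- For $x\ge\xi$ we set $C_\xi(x)=C(x)$. For $0<x<\xi$, the chain $C_\xi(x)$ consists of one entry $\xi$, of $\lfloor(L-\xi)/x\rfloor$ copies of $x$, and of the remainder. Finally $C_\xi(0)=\{\xi\}$.

**Theorem 1.1.** *Every solution of (1.3) is inscribed in a Reuleaux triangle of width $1$. Moreover:*

- *the solutions are exactly the sets of least area among the inscribed sets of perimeter $p$ whose chains are $C_\xi(x_1),C(x_2),C(x_3)$, with $x_j\in[0,L]$;*
- *if $p\ge\ell(\arccos w)+2\ell\big(\arccos\frac{1+w}2\big)$, every solution has minimal width exactly $w$.*

When $w=1$ we can go further. For an integer $n\ge1$ and $0\le y\le Y:=L/(n+1)$, put $x=(L-y)/n$ and
$$p_n=6n\sin\frac\pi{6n},\qquad \ell_n(y)=2n\sin x+2\sin y,\qquad a_n(y)=n\sin x\cos x+\sin y\cos y .$$

**Theorem 1.2.** *Let $w=1$ and $p_n\le p<p_{n+1}$. Every solution of (1.3) is a polygon inscribed in a Reuleaux triangle, whose $j$-th chain consists of $n$ copies of $(L-y_j)/n$ and one entry $y_j\in[0,Y]$. Up to order, $(y_1,y_2,y_3)$ has one of the forms*
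$$(y,y,y),\quad(y,y,Y),\quad(y,Y,Y),\quad(0,0,y),\quad(0,y,Y).\tag{1.4}$$
*At most three triples in (1.4) satisfy $\sum_j\ell_n(y_j)=p$. The least area $f(p)$ is the smallest of the corresponding values of $\sum_ja_n(y_j)-\sqrt3/2$.*

The first part of Theorem 1.1 is proved in Section 2; the second part and Theorem 1.2 are proved in Section 3. We do not treat $w<\sqrt3/2$, nor the constraint $W(K)=w$ for smaller perimeters.

The idea is to pass to the difference body $Z=K-K$, which lies in the unit disc $B$. The area of $K$ is at least $|Z|/2$ minus twice the area of a triangle whose side vectors belong to $Z$. We show that making this triangle equilateral gains more than it costs.

For sets in a disc we use the parallel chord movements and the optimality conditions on central angles of Bianchini and Henrot [BH], together with a concavity argument of Lamboley and Novruzi [LN]. Inscribed polygons with all sides but one equal go back to Favard [Fa].

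We use freely the basic properties of the support function $h_K$, the length measure $S_K=h_K''+h_K$ and the mixed area $V$, see [Sc]. In particular $h_Z$ is the width function of $K$, and
$$P(Z)=2P(K),\qquad |K|=\tfrac12|Z|-V(K,-K).\tag{1.5}$$
We also need two classical results, see [BF].

**Theorem 1.3.** *Every planar set of diameter $1$ is contained in a body of constant width $1$. Such a body has area at least $A_0$, with equality only for Reuleaux triangles.*

## 2. Main results

### 2.1. A problem of finite dimension

Set $q(t)=1-\cos t$ and $\kappa=q(L)<0.134$. For a summable family $S$ of positive numbers let $N_S(t)$ be the number of entries larger than $t$, and define
$$\delta(S)=\sum_{t\in S}2(t-\sin t)=2\int qN_S,\qquad E(S)=\sum_{t\in S}(3t-4\sin t+\sin t\cos t)=2\int q^2N_S .$$
The sum of the entries is $\sum S=\int N_S$.

Suppose that $K\subset R$ contains the corners of $R$. If $u$ is an outer normal of the arc centred at the corner $v$, then
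$$h_{K-K}(u)=h_K(u)-\langle v,u\rangle .\tag{2.1}$$
Hence the three parts of $\partial K$ between the corners are translates of parts of $\partial(K-K)$.

If $K$ is inscribed and $S$ is the union of its chains, we obtain from (2.1), and by removing circular segments from $R$,
$$P(K)=\pi-\delta(S),\qquad |K|=A_0-2\delta(S)+E(S),\qquad W(K)=\cos(\max S),\tag{2.2}$$
where $\max\emptyset=0$. So we have to minimize $E$ for given $\delta$. Our tool is the following instance of the sign-change criterion of Karlin and Novikoff [KN].

**Lemma 2.1.** *Let $S\ne S'$ be summable families in $(0,L]$ with $\delta(S)=\delta(S')$ and $\sum S\le\sum S'$. Suppose that, for some $0\le\alpha\le\beta\le L$, we have $N_S\le N_{S'}$ a.e. in $(\alpha,\beta)$ and $N_S\ge N_{S'}$ a.e. elsewhere. Then $E(S)>E(S')$.*

*Proof.* We have
$$0<\int(q-q(\alpha))(q-q(\beta))(N_S-N_{S'})=\tfrac12\big(E(S)-E(S')\big)+q(\alpha)q(\beta)\Big(\sum S-\sum S'\Big),$$
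and the last term is not positive. ∎

To check the hypothesis we use a simple observation.

(∗) *If $N_{S'}$ takes only the values $k,k+1$ in $(0,x)$, there is $\alpha\in[0,x]$ such that $N_S\ge N_{S'}$ in $(0,\alpha)$ and $N_S\le N_{S'}$ in $(\alpha,x)$.*

Indeed $N_S$ is nonincreasing and integer valued, so we may take for $\alpha$ the point where it drops below $k+1$.

Along the family $C_\xi(x)$, the quantities $\delta$ and $E$ are continuous. Where the number $n$ of copies of $x$ is locally constant and the remainder is $y$,
$$\frac{d\delta}{dx}=2n\big(q(x)-q(y)\big),\qquad \frac{dE}{dx}=\big(q(x)+q(y)\big)\frac{d\delta}{dx}.\tag{2.3}$$
Thus $\delta$ is nondecreasing, and strictly increasing if $\xi=0$. If $n\ge1$, then $q(x)+q(y)\le q(x+y)\le\kappa$.

**Lemma 2.2.** *Let $S$ be a chain with $\max S\ge\xi$. There is $x$ such that $\delta(C_\xi(x))=\delta(S)$, and then $E(S)>E(C_\xi(x))$ unless $S=C_\xi(x)$.*

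*Proof.* We have $\delta(\{\xi\})\le\delta(S)\le\delta(\{L\})$, so $x$ exists by continuity. If $x=0$, then $S=C_\xi(0)$. Otherwise $S'=C_\xi(x)$ has sum $L$, and (∗) applies in $(0,x)$. For $t>x$ we have $N_{S'}(t)\le N_S(t)$, because $N_{S'}(t)$ equals $1$ if $t<\xi$ and $0$ if $t>\xi$. Apply Lemma 2.1 with $\beta=x$. ∎

Call a triple of chains *admissible* if some entry is at least $\xi$. For $2(\xi-\sin\xi)\le\delta\le\pi-3$, let $G(\delta)$ be the least value of $E$ over the admissible triples with the given $\delta$. By Lemma 2.2 it is attained, and only at triples of the form $C_\xi(x_1),C(x_2),C(x_3)$.

By (2.3), along each of these three families $E$ is a nondecreasing $\kappa$-Lipschitz function of $\delta$. The same is therefore true of $G$. Consequently, for every admissible triple $S$,
$$G(\delta)\le E(S)+\kappa\,(\delta-\delta(S))_+ ,\tag{2.4}$$
and
$$G(\delta)\le G(\pi-3)=3\Big(\frac\pi2-2+\frac{\sqrt3}4\Big)<0.0115.\tag{2.5}$$

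### 2.2. Optimal sets are inscribed in a Reuleaux triangle

In view of (2.2), the first part of Theorem 1.1 follows from the next result.

**Theorem 2.3.** *Let $D(K)=1$, $P(K)=p$, $W(K)\le w$, and put $\delta=\pi-p$. Then*
$$|K|\ge A_0-2\delta+G(\delta).$$
*If equality holds, $K$ is inscribed in a Reuleaux triangle of width $1$.*

For a convex body $Z=-Z\subset B$ with support function $h$, set
$$r(Z)=\min h,\qquad\delta(Z)=\pi-\tfrac12P(Z),\qquad E(Z)=\tfrac12|Z|-\tfrac\pi2+2\delta(Z).$$
Since $h^2+h'^2$ is a.e. the squared norm of a point of $Z$,
$$E(Z)=\int_0^\pi\Big((1-h)^2+\tfrac12(1-h^2-h'^2)\Big)d\theta\ge0 .\tag{2.6}$$

We call $Z$ *cyclic* if it is the convex hull of $Z\cap\partial B$. In this case let $S$ be the family of half central angles of its sides, opposite sides being counted once. Then $\delta(Z)=\delta(S)$, $E(Z)=E(S)$ and $r(Z)=\cos(\max S)$.

The proof of Theorem 2.3 relies on three lemmas. The first is a form of the Blaschke–Lebesgue theorem in normed planes, due to Ohmann [Oh] and Chakerian [Ch].

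**Lemma 2.4.** *For every planar convex body $K$ there is a triangle $T$ with $T-T\subset K-K$ and $V(K,-K)\le2|T|$.*

**Lemma 2.5.** *Let $X\subset B$ be a convex body, $e\in\partial B$ and $X'=\operatorname{conv}(X\cup\{e\})$. Then*
$$|X'|-|X|\le2\big(P(X')-P(X)\big),\qquad P(X')-P(X)\le2\operatorname{dist}(e,X).$$

**Lemma 2.6.** *Let $X=-X\subset B$ be a convex body containing three distinct pairs $\pm e_j\in\partial B$. There is a cyclic body $X^*$ containing these points, with*
$$P(X^*)=P(X),\qquad r(X^*)\le r(X),\qquad |X^*|\le|X|.$$
*The last inequality is strict if $X$ is not cyclic.*

*Proof of Theorem 2.3.* Let $Z=K-K$, so that $\delta(Z)=\delta$ and $r(Z)\le w$. Take $T$ from Lemma 2.4. Its sides are at most $1$, hence $\eta:=\sqrt3/2-2|T|\ge0$. By (1.5),
$$|K|=\tfrac\pi2-2\delta+E(Z)-V(K,-K)\ge A_0-2\delta+E(Z)+\eta .\tag{2.7}$$
Assume that $|K|\le A_0-2\delta+G(\delta)$. We must show that equality holds and that $K$ is inscribed. By (2.7),
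$$E(Z)+\eta\le G(\delta),\tag{2.8}$$
so $\eta<0.0115$ by (2.5) and (2.6).

*Step 1: $T$ is almost equilateral.* Let the sides of $T$ be $1-\varepsilon_j$, let its angles be $\pi/3+\alpha_j$, and put $\varepsilon=\sum\varepsilon_j$. The isoperimetric inequality for triangles gives $2|T|\le\frac{\sqrt3}2(1-\varepsilon/3)^2$, that is,
$$\eta\ge\frac\varepsilon{\sqrt3}\Big(1-\frac\varepsilon6\Big).$$
As $\varepsilon\le3$, this yields first $\varepsilon<0.04$ and then $\varepsilon\le1.75\,\eta$.

If the smallest angle is $\pi/3-m$, then $2|T|\le\sin(\pi/3-m)\le\sqrt3/2-m/2$. Hence $m\le2\eta$. Since $\sum\alpha_j=0$, we get $\sum(\alpha_j)_+\le4\eta$.

*Step 2: passage to a cyclic body.* Let $\pm e_j$ be the unit vectors parallel to the sides of $T$. Their distance from $Z$ is at most $\varepsilon_j$. Let $X$ be the convex hull of $Z$ and these six points. Adding the points one at a time, Lemma 2.5 gives
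$$E(X)\le E(Z),\qquad\delta(X)\ge\delta-2\varepsilon,$$
and clearly $r(X)\le w+\varepsilon$. The body $X^*$ of Lemma 2.6 satisfies the same three inequalities.

The angles between consecutive points $\pm e_j$ are the angles of $T$. Thus the half-angles of $X^*$ fall into three groups, with sums at most $L+\alpha_j/2$. The largest half-angle $t_0$, taken to be $0$ if there is none, satisfies $\cos t_0\le w+\varepsilon$. Also $t_0\le L+2\eta<0.547$, whence $q(t_0)<0.15$.

*Step 3: passage to an admissible triple.* We perform two operations.

First, if $t_0<\xi$, we replace one entry $t_0$ by $\xi$. This increases $\delta$ by at least $2q(t_0)(\xi-t_0)$. Since $q^2/\sin$ is increasing, it increases $E$ by
$$\int_{t_0}^\xi2q^2\le4\kappa^2(\cos t_0-w)\le4\kappa^2\varepsilon .$$

Next, in each group whose sum exceeds $L$, we decrease entries until the sum equals $L$. We touch the largest entry only after all the others in its group have vanished, so it remains at least $\xi$. Only entries not exceeding $t_0$ are decreased, by a total of at most $(\xi-t_0)_++\frac12\sum(\alpha_j)_+$. This operation does not increase $E$, and it lowers $\delta$ by at most $2q(t_0)$ times that total.

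The resulting triple $S$ is admissible, and
$$E(S)\le E(X^*)+4\kappa^2\varepsilon,\qquad \delta(S)\ge\delta-2\varepsilon-0.6\,\eta .$$
By (2.4),
$$G(\delta)\le E(X^*)+(4\kappa^2+2\kappa)\varepsilon+0.6\,\kappa\eta\le E(X^*)+0.7\,\eta\le E(Z)+0.7\,\eta .$$
Comparing with (2.8), we find $\eta=0$ and $E(X^*)=E(Z)=G(\delta)$. Hence $X=Z$, and $Z$ is cyclic by Lemma 2.6. By (2.7), $|K|=A_0-2\delta+G(\delta)$ and $V(K,-K)=\sqrt3/2$.

*Step 4: identification of $K$.* Let $R\supset K$ have constant width $1$. By (1.5) and monotonicity of the mixed area,
$$|R|=\tfrac\pi2-V(R,-R)\le\tfrac\pi2-V(K,-K)=A_0 .$$
By Theorem 1.3, $R$ is a Reuleaux triangle, and equality holds throughout
$$V(K,-K)\le V(K,-R)\le V(R,-R).$$
Thus $h_K=h_R$ on the support of $S_{-R}$, which is the union of the normal cones at the corners of $R$. So $K$ contains the corners. Since $Z$ is cyclic, (2.1) shows that $K$ is inscribed in $R$. ∎

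It remains to prove the lemmas.

*Proof of Lemma 2.4.* By approximation we may assume that $K$ is smooth with positive curvature, and then so is $Z=K-K$.

For $z_1\in\partial Z$, the curves $\partial Z$ and $\partial Z+z_1$ meet in exactly one point $z_2$ to the left of $z_1$, and $z_2$ depends continuously on $z_1$. Put $z_3=z_2-z_1$ and $z_{i+3}=-z_i$. These six points lie on $\partial Z$ and satisfy $z_{i-1}+z_{i+1}=z_i$, with indices modulo $6$. Let $T=\operatorname{conv}\{0,z_1,z_2\}$, so that $T-T\subset Z$.

Let $u_i$ be the outer unit normal of $Z$ at $z_i$. Consider the hexagon
$$H=\{z:\ |\langle z,u_i\rangle|\le h_Z(u_i),\ i=1,2,3\}.$$
The supporting strip of $K$ orthogonal to $u_i$ has width $h_Z(u_i)$ and midline $\langle z,u_i\rangle=m_i$, where $m_i=\frac12(h_K(u_i)-h_K(-u_i))$. The three midlines are concurrent exactly when
$$m_1\det(u_2,u_3)+m_2\det(u_3,u_1)+m_3\det(u_1,u_2)=0 .$$
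The left side changes sign when $z_1$ is replaced by $-z_1$, so it vanishes for some $z_1$. For this choice $K$ lies in a translate of $H/2$. Hence $V(K,-K)\le|H|/4$.

A nonzero point of the lattice generated by $z_1,z_2$ has the form $z=mz_i+nz_{i+1}$, with integers $m\ge1$, $n\ge0$. We have $z_i=(z+nz_{i-1})/(m+n)$, a convex combination of $z$, $z_{i-1}$ and $0$. As $z_i\in\partial H$, the point $z$ is not interior to $H$. Minkowski's lattice point theorem now gives $|H|\le4|\det(z_1,z_2)|=8|T|$. ∎

*Proof of Lemma 2.5.* We may assume $e\notin X$. The function $\phi(u)=\langle e,u\rangle-h_X(u)$ is positive on an interval $I$ of directions, of length $\omega<\pi$, and vanishes at its ends. On $I$ we have $\phi''=-\phi-S_X\le0$, so $\phi$ is concave. Therefore
$$P(X')-P(X)=\int_I\phi\ge\frac\omega2\max\phi .$$

The arc of $\partial X$ visible from $e$ has length $S_X(I)$. It is no longer than the two tangent segments from $e$ taken together. These segments lie on chords of $B$ through $e$ whose half-angles add up to $\omega$. Hence $S_X(I)\le2\omega$, and
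$$|X'|-|X|=\frac12\int_I\phi\,dS_X\le\omega\max\phi .$$
This proves the first inequality. For the second, integrate $\phi_+(u)\le\langle e-z,u\rangle_+$, where $z\in X$ is nearest to $e$. ∎

*Proof of Lemma 2.6.* Minimize the area among the symmetric convex bodies $Q\subset B$ which contain the points $\pm e_j$ and satisfy $P(Q)\ge P(X)$ and $r(Q)\le r(X)$. A minimizer exists by compactness.

Every minimizer has $P(Q)=P(X)$. Otherwise $Q$ differs from $H=\operatorname{conv}\{\pm e_j\}$, and $(1-s)Q+sH$ is a better competitor for small $s>0$. It now suffices to prove that every minimizer $Q$ is cyclic.

Let $h=h_Q$ attain its minimum at $u_0$, and let $I$ be a component of $\{h<1\}$. Its length is less than $\pi$, and its ends are points $z_1,z_2\in Q\cap\partial B$. We must show that the arc $\Gamma\subset\partial Q$ from $z_1$ to $z_2$ is a segment. All the modifications below are made symmetrically on $\Gamma$ and $-\Gamma$.

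*Step 1: $\Gamma$ is polygonal.* Let $J$ be an open interval with $\overline J\subset I$ and $\pm u_0\notin J$. Suppose that $J$ contains four points of the support of $S_Q$. Then there is a bounded function $\psi$ on $J$ such that $\psi S_Q\neq0$ and
$$\int\psi\,dS_Q=\int\psi\cos\theta\,dS_Q=\int\psi\sin\theta\,dS_Q=0 .$$
The function
$$\phi(\theta)=\int_{\sigma<\theta}\sin(\theta-\sigma)\psi(\sigma)\,dS_Q(\sigma)$$
vanishes outside $J$, solves $\phi''+\phi=\psi S_Q$, and has integral zero. Extend it with period $\pi$.

For small $s$, the functions $h\pm s\phi$ are support functions of competitors. Their mean area is $|Q|+s^2\int_J(\phi^2-\phi'^2)$. This is less than $|Q|$ by Wirtinger's inequality, a contradiction. So $S_Q$ has finite support in $I$.

*Step 2: $\Gamma$ has no vertex other than $z_1,z_2$.* Any such vertex lies in the open disc. Also $z_1,z_2$ are corners of $Q$, so small displacements of these vertices preserve convexity. It is enough to increase the perimeter while keeping the area and the constraints.

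The function $h$ is strictly concave inside the normal cone of a vertex. Hence, if one of $\pm u_0$ belongs to $I$, it is the normal of a side $\Sigma$ of $\Gamma$.

Suppose that some intermediate vertex is not an end of $\Sigma$, or that there is no such side. Move this vertex parallel to the line through its neighbours. The area and $h(u_0)$ do not change. The perimeter is strictly convex along the movement, so it increases in one of the two directions.

Suppose that both ends of $\Sigma$ are intermediate vertices. Slide them along the line of $\Sigma$. The area is affine in the two displacements, so some nontrivial combination preserves it. The perimeter is again strictly convex.

There remains the case of a single intermediate vertex $v$, with $\Sigma=[z_1,v]$, say. The line of $\Sigma$ meets $\partial B$ again at a point $v^*$ of the arc $z_1z_2$. Replace $v$ by the point $v'$ of the arc $v^*z_2$ which has the same distance from the line $z_1z_2$ as $v$. The body stays convex and its area is unchanged.

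The point $v$ is interior to the chord of $B$ through $v'$ parallel to $z_1z_2$. On this chord the sum of the distances to $z_1,z_2$ is strictly convex and symmetric, so the perimeter increases. Finally, the chord $z_1v'$ is closer to the origin than $z_1v^*$, so $r$ does not increase. ∎

## 3. Further characterizations

### 3.1. Analysis of the case $w=1$

By Section 2, an optimal set has chains $C(x_1),C(x_2),C(x_3)$. We first show that they have almost the same number of entries.

**Lemma 3.1.** *Let $w=1$. For an optimal set, no number $L/m$ with $m\in\mathbb N$ lies strictly between two of the $x_j$.*

*Proof.* Suppose $x_1<L/m<x_2$. Increase $x_1$ and decrease $x_2$, keeping the total $\delta$ fixed, until one of them reaches $L/m$. The new values satisfy
$$x_1<x_1'\le L/m\le x_2'<x_2 .$$
Let $S$ and $S'$ be the unions of the two old and of the two new chains. Then $S\neq S'$ and $\sum S\le\sum S'=2L$.

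One of the new chains consists of $m$ equal entries. So $N_{S'}$ takes at most two consecutive values in $(0,x_1)$, and (∗) applies there.

For $0<t<x$ we have $N_{C(x)}(t)=\lceil(L-t)/x\rceil$, which is nonincreasing in $x$. Hence in $(x_1,x_2')$
$$N_S=N_{C(x_2)}\le N_{C(x_2')}\le N_{S'} .$$
Beyond $x_2'$ we have $N_{S'}=0$. Lemma 2.1 with $\beta=x_2'$ gives $E(S')<E(S)$, contradicting optimality. ∎

*Proof of Theorem 1.2.* By Lemma 3.1, all $x_j$ lie in a common interval $[L/(n+1),L/n]$. Since $\ell$ is strictly decreasing and $3\ell(L/n)=p_n$, we may take the integer $n$ of the statement. By (2.2) we have to minimize $\sum a_n(y_j)$ subject to $\sum\ell_n(y_j)=p$ and $y_j\in[0,Y]$.

With $x=(L-y)/n$, put
$$d(y)=\cos y-\cos x,\qquad\mu(y)=\cos y+\cos x,\qquad k(y)=\cos y+n^{-2}\cos x .$$
The function $d$ is decreasing, and positive for $y<Y$. We have $\ell_n'=2d$ and
$$\frac{da_n}{d\ell_n}=\mu,\qquad\frac{d^2a_n}{d\ell_n^2}=\frac{\mu'}{2d},\qquad\mu'=\frac{\sin x}n-\sin y,\qquad\mu''=-k<0 .$$
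Thus $\mu$ increases on $[0,y^*]$ and decreases on $[y^*,Y]$, where $y^*$ is the zero of $\mu'$. For $n=1$ we have $y^*=Y$.

Call an index $j$ *free* if $0<y_j<Y$. By the first order conditions, $\mu(y_j)$ has the same value $\mu_0$ for all free indices.

*Step 1: all free $y_j$ coincide.* Otherwise two of them are $y_-<y^*<y_+$. The quotient $k/d$ is increasing, because it is an increasing function of $\cos x/\cos y$. Let $c$ be its value at $y^*$. Then
$$k\le c\,d(y_-)\ \text{ on }[y_-,y^*],\qquad k\ge c\,d(y_+)\ \text{ on }[y^*,y_+].$$
Integrate $(\mu'^2)'=-2k\mu'$ over these intervals, and put $M=2c(\mu(y^*)-\mu_0)>0$. We obtain
$$\frac{\mu'(y_-)^2}{d(y_-)^2}\le\frac M{d(y_-)}<\frac M{d(y_+)}\le\frac{\mu'(y_+)^2}{d(y_+)^2}.$$
So the sum of the values of $d^2a_n/d\ell_n^2$ at $y_-$ and $y_+$ is negative. A small transfer of length between the two chains lowers the area, a contradiction.

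*Step 2: conclusion.* Let $y$ be the common free value. If two indices are free, the second order condition gives $y\le y^*$.

If some $y_j=0$, a transfer of length from a free chain to the $j$-th one shows that $\mu(0)\ge\mu(y)$. This forces $y>y^*$, so only one index is free. These restrictions leave only the triples (1.4), which also cover the case of no free index.

In each family the perimeter is strictly increasing in $y$. Write $p=p_n+\theta\,(p_{n+1}-p_n)/3$. In the order of (1.4), the five families cover
$$\theta\in[0,3],\quad[1,3],\quad[2,3],\quad[0,1],\quad[1,2].$$
At $\theta=1$ and $\theta=2$, the families having an endpoint there give the same triple. Hence at most three triples have perimeter $p$. ∎

**Remark 3.2.** Let $n\ge2$, so that $0<y^*<Y$. By Step 2, the optimal triple is $(y,y,y)$ for $p$ slightly above $p_n$, and $(y,Y,Y)$ for $p$ slightly below $p_{n+1}$. The threefold symmetry is therefore lost and recovered infinitely often as $p\to\pi$.

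### 3.2. Analysis of large perimeters

We now prove the last assertion of Theorem 1.1. Put $\xi'=\arccos\frac{1+w}2$, so that $2q(\xi')=q(\xi)$.

**Proposition 3.3.** *If $p\ge\ell(\xi)+2\ell(\xi')$, every solution of (1.3) has $W(K)=w$.*

*Proof.* Suppose that a solution has an entry larger than $\xi$, say in the third chain. Apply Lemma 2.2 to this chain, and, with $0$ in place of $\xi$, to the other two. The chains are then $C(x_1),C(x_2),C(x_3)$, with $x_3>\xi$.

Assume $x_1\le\xi'$. Increase $x_1$ and decrease $x_3$ slightly, keeping $\delta$ fixed; the triple stays admissible. By (2.3), the initial rate $dE/d\delta$ is at most $2q(x_1)\le q(\xi)$ for the first chain, and at least $q(x_3)>q(\xi)$ for the third. So $E$ decreases, which is impossible.

Thus $x_1>\xi'$, and likewise $x_2>\xi'$. This gives $p<\ell(\xi)+2\ell(\xi')$, contrary to the assumption. ∎

For every $w\in[\sqrt3/2,1)$, these perimeters fill a nondegenerate interval ending at the largest possible one. On this region Theorem 1.1 gives the least area with $P$, $D$ and $W$ all prescribed.

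## 4. An example

Take $w=1$ and $n=1$, that is, $3\le p\le12\sin(\pi/12)$. Since $x+y=\pi/6$,
$$\ell_1=4\sin\frac\pi{12}\cos\frac{x-y}2,\qquad a_1=\frac12\cos(x-y)=\frac{2+\sqrt3}4\,\ell_1^2-\frac12 .$$
This is strictly convex in $\ell_1$, so the three chains are equal. For $3D\le P\le12D\sin(\pi/12)$ we obtain the sharp inequality
$$12\,|K|\ge(2+\sqrt3)P^2-6(3+\sqrt3)D^2 .$$
For $P>3D$ in this range, equality holds exactly for the inscribed hexagons with the same pair of sides over each arc.

At $p=p_n$ the solution is the equilateral $3n$-gon inscribed in $R$, and
$$f(p_n)=\frac{3n}2\sin\frac\pi{3n}-\frac{\sqrt3}2 .$$
The table compares these values with Kubota's bound.

| Optimal set | $p$ | $f(p)$ | $\sqrt3(p-2)/4$ |
|---|---|---|---|
| equilateral triangle | 3 | 0.4330 | 0.4330 |
| equilateral hexagon | 3.1058 | 0.6340 | 0.4788 |
| equilateral 9-gon | 3.1257 | 0.6731 | 0.4874 |
| equilateral 12-gon | 3.1326 | 0.6869 | 0.4904 |
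| Reuleaux triangle | $\pi$ | 0.7048 | 0.4943 |

## 5. Some related inequalities

### 5.1. A complete system for area, perimeter and diameter

For $2<p\le3$, let $f(p)$ be the value of $|K|$ giving equality in (1.2), and set $f(\pi)=A_0$.

**Corollary 5.1.** *A convex body of diameter $1$, perimeter $p$ and area $A$ exists if and only if $2<p\le\pi$ and*
$$f(p)\le A\le\frac{p(p-2\cos\varphi)}{8\varphi},\qquad\text{where }p\sin\varphi=2\varphi,\quad0<\varphi\le\pi/2 .$$

*Proof.* Both bounds are valid and attained, by (1.1), (1.2) and Theorems 1.2 and 1.3. As in [Ft], place the two extremal bodies so that they have parallel diameters. Their Minkowski convex combinations have diameter $1$ and perimeter $p$, and take all the intermediate areas. ∎

### 5.2. Sets of almost constant width

The estimates (2.6) and (2.7) hold for every convex body of diameter $1$. They give the following extension of the Blaschke–Lebesgue inequality:
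$$|K|\ge\frac{\pi-\sqrt3}2\,D^2-2D(\pi D-P).$$
The next result shows that the constant $2$ cannot be lowered.

**Corollary 5.2.** *As $\delta\to0^+$,*
$$f(\pi-\delta)=\frac{\pi-\sqrt3}2-2\delta+\frac9{5\pi}\,\delta^2+O(\delta^{5/2}).$$

*Proof.* Put $t=L/n$. By Theorem 1.2, an optimal set has $3n$ entries equal to $t(1+O(1/n))$ and at most three further entries, none larger than $t$. An entry $s$ contributes $s^3/3+O(s^5)$ to $\delta$ and $s^5/10+O(s^7)$ to $E$. Hence
$$\delta=Lt^2\big(1+O(1/n)\big),\qquad E=\tfrac3{10}Lt^4\big(1+O(1/n)\big).$$
Eliminate $t$, note that $1/n=O(\sqrt\delta)$, and use (2.2). ∎
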